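\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\tr{{\rm tr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The best constant in the Goffin--Hoffman inequality and in the Lipschitz bound for square roots of diffusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goffin and Hoffman bounded the operator norm of the difference of two positive semi-definite $d\times d$ matrices by a constant times the Hausdorff distance between the ellipsoids that they generate. Their constant grows polynomially with $d$. We identify the best constant in every dimension and show that it equals $\frac2\pi\log d+O(1)$. The same number is the best constant in the theorem of Freidlin and of Phillips and Sarason on the Lipschitz continuity of the square root of a degenerate diffusion matrix. We also find the optimal dimension-free estimate up to an additive constant.
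\end{abstract}

An ellipsoid centred at the origin of $\R^d$ is the image of the unit ball by a unique symmetric positive semi-definite matrix. Two such matrices $A$ and $B$ may therefore be compared through the operator norm $\|A-B\|$ or through the Hausdorff distance ${\cal H}(A,B)$ between their ellipsoids. The inequality ${\cal H}(A,B)\le\|A-B\|$ is immediate. In 1983, Goffin and Hoffman~\cite{GH} proved the converse estimate
$$\|A-B\|\le k_d\,{\cal H}(A,B),$$
with a constant $k_d$ of polynomial growth in $d$. A related constant appears in the theory of degenerate diffusions. Freidlin~\cite{F} and Phillips and Sarason~\cite{PS} showed that a positive semi-definite matrix field with bounded second derivatives has a Lipschitz symmetric square root. The usual proof (see \cite[Theorem 5.2.3]{SV}) treats the entries of the derivative one at a time and loses a factor proportional to $d$.

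A third constant, the Lipschitz constant of the matrix modulus $X\mapsto|X|=(X^*X)^{1/2}$, is much better understood. It is unbounded in $d$ by the works of McIntosh~\cite{McI} and Kato~\cite{K}. Its order of growth is $\log d$, as a consequence of its relation with triangular truncation: see Davies~\cite{D}, Angelos, Cowen and Narayan~\cite{ACN} and Mathias~\cite{M}. Aleksandrov and Peller~\cite{AP} showed that the sharp dimension-free estimate for the modulus involves an iterated logarithm. Since ${\cal H}(|X|,|Y|)\le\|X-Y\|$, these results bound the Goffin--Hoffman constant from below, but they give no upper bound. To our knowledge, the gap between logarithmic and polynomial growth has remained open for both of the first two constants.

We close this gap by proving that the three best constants coincide in every dimension (see Theorem \ref{main} below). Their common value $\gamma_d$ is the maximum of the trace norm over an explicit family of triangular matrices, and
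$$\frac2\pi\log d-1\le\gamma_d\le\frac2\pi\log d+3.$$
When the dimension is free but the matrices have norm at most $\Lambda$, the largest value of $\|A-B\|$ under the constraint ${\cal H}(A,B)\le\delta$ is $\delta\left(\frac2\pi\log\log\frac\Lambda\delta+O(1)\right)$ (Theorem \ref{free}). Both logarithmic losses come from the requirement that the generating matrices be symmetric. After one of them is multiplied by a suitable orthogonal matrix, their distance is at most $(1+\sqrt2){\cal H}(A,B)$ (Theorem \ref{rot}).

The upper bounds rest on the following observation. The inequality ${\cal H}(A,B)\le\delta$ places one ellipsoid inside the Minkowski sum of exactly two others, the second being a ball. Such an inclusion is a family of scalar inequalities indexed by directions, but it always has a matrix certificate. This fact was obtained by Gu\'eant~\cite{G} in the study of the convex order between Gaussian mixtures, and was stated in matrix form by Jourdain~\cite[Proposition 1.8]{J}. We use its dual version, which is an inequality between trace norms. We test this inequality on a matrix built from the solution of a Lyapunov equation, and this step turns out to lose nothing.

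Section \ref{secpre} contains the facts that we need about sums of two ellipsoids, followed by the definition of $\gamma_d$ and the estimates of the test matrices. The results are stated in Section \ref{secres} and proved in Section \ref{secpf}.

\medskip
\noindent{\sc Notation}
\begin{itemize}
\item $|\zeta|$ is the Euclidean norm of a vector $\zeta$, and $\B$ is the closed unit ball of $\R^d$.
\item $X^*$ is the adjoint of a matrix $X$ and $|X|=(X^*X)^{1/2}$ is its modulus. Its operator norm is $\|X\|$ and its trace norm is $\|X\|_1=\tr|X|$.
\item ${\cal S}_+(d)$ and ${\cal O}(d)$ are the sets of real $d\times d$ matrices which are, respectively, symmetric positive semi-definite and orthogonal. For symmetric matrices, $A\le B$ means $B-A\in{\cal S}_+(d)$.
\item For $x\in\R^d$, $D_x$ is the diagonal matrix with entries $x_1,\dots,x_d$. We set ${\rm sign}(0)=0$.
\end{itemize}

\section{Preliminaries on ellipsoids, trace norms and triangular matrices}\label{secpre}

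\subsection{The Hausdorff distance between ellipsoids}
For $A\in{\cal S}_+(d)$, the ellipsoid $A\B$ has support function $\zeta\mapsto|A\zeta|$. Support functions add under Minkowski addition and characterize the inclusion of compact convex sets. Thus, for $A,B\in{\cal S}_+(d)$ and $\delta\ge0$,
\begin{equation}\label{incl}
A\B\subset B\B+\delta\B\quad\Leftrightarrow\quad\forall\zeta\in\R^d,\ |A\zeta|\le|B\zeta|+\delta|\zeta|.
\end{equation}
The Hausdorff distance between $A\B$ and $B\B$ is consequently
\begin{equation}\label{haus}
{\cal H}(A,B)=\max_{|\zeta|=1}\big||A\zeta|-|B\zeta|\big|.
\end{equation}

\subsection{Ellipsoids contained in a sum of two ellipsoids}
Recall that, by the singular value decomposition, each $X\in\R^{d\times d}$ satisfies
\begin{equation}\label{dual}
\|X\|_1=\max_{\|K\|\le1}\tr(KX)=\max_{R\in{\cal O}(d)}\tr(RX).
\end{equation}
The next statement is a reformulation of the result of Gu\'eant \cite[proof of Theorem 4]{G} given in \cite[Proposition 1.8]{J}. We include a short proof of the form that we use.

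\begin{Proposition}\label{two}
For $X,Y,Z\in\R^{d\times d}$, the following assertions are equivalent:
\begin{itemize}
\item[(a)] $|Z\zeta|\le|X\zeta|+|Y\zeta|$ for each $\zeta\in\R^d$;
\item[(b)] $\|ZM\|_1\le\|XM\|_1+\|YM\|_1$ for each $M\in\R^{d\times d}$;
\item[(c)] $Z=K_1X+K_2Y$ for some $K_1,K_2\in\R^{d\times d}$ with $\|K_1\|\le1$ and $\|K_2\|\le1$.
\end{itemize}
\end{Proposition}
\noindent{\bf Proof.} Assume $(a)$. This assertion is preserved when the three matrices are multiplied by $M$ on the right, and when they are replaced by their moduli. To obtain $(b)$, it is thus enough to prove $\tr Z\le\tr X+\tr Y$ for $X,Y,Z\in{\cal S}_+(d)$ satisfying $(a)$. Replacing $X$ by $X+\varepsilon I_d$ and letting $\varepsilon$ decrease to $0$ at the end, we may suppose that $X$ is invertible.

Let $(w_k)_{1\le k\le d}$ be an orthonormal basis of eigenvectors of $X^{-1/2}YX^{-1/2}$, with eigenvalues $\lambda_k\ge0$. The vectors $u_k=X^{-1/2}w_k$ and $v_k=X^{1/2}w_k$ satisfy
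$$Xu_k=v_k,\qquad Yu_k=\lambda_kv_k,\qquad\sum_{k=1}^du_kv_k^*=I_d.$$
By the Cauchy--Schwarz inequality and $(a)$,
$$\tr Z=\sum_{k=1}^dv_k^*Zu_k\le\sum_{k=1}^d(1+\lambda_k)|v_k|^2=\sum_{k=1}^dv_k^*(X+Y)u_k=\tr X+\tr Y.$$

The matrices $K_1X+K_2Y$ with $\|K_1\|\le1$ and $\|K_2\|\le1$ form a compact convex set. If $Z$ lies outside this set, the separation theorem and \eqref{dual} give $M\in\R^{d\times d}$ such that $\tr(ZM)>\|XM\|_1+\|YM\|_1$. Hence $(b)\Rightarrow(c)$. The implication $(c)\Rightarrow(a)$ is the triangle inequality.\hfill$\Box$

\subsection{The constant $\gamma_d$ and the test matrices}
\begin{Definition}
Let $T_d\in\R^{d\times d}$ have entries $1+{\rm sign}(j-i)$, that is, $1$ on the diagonal, $2$ above it and $0$ below it. We set
$$\gamma_d=\max_{x\in\R^d,\ |x|=1}\|D_xT_dD_x\|_1.$$
For $b\in(0,+\infty)^d$ and $x\in\R^d$, we define $M(b,x)\in\R^{d\times d}$ by
$$M(b,x)_{ij}=\frac{2b_j}{b_i+b_j}\,x_ix_j.$$
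\end{Definition}
The two lemmas below use standard techniques for Schur multipliers. In particular, the computation for the sign matrix, and its comparison with the matrices with entries $\frac{b_j-b_i}{b_i+b_j}$, go back to Mathias~\cite{M}.

\begin{Lemma}\label{lemgamma}
For each $d\in\N^*$,
$$\frac2\pi\log d-1\le\frac1d\|T_d\|_1\le\gamma_d\le\frac2\pi\log d+3.$$
\end{Lemma}
\noindent{\bf Proof.} The case $d=1$ is clear, so let $d\ge2$. The middle inequality follows from the choice $x=d^{-1/2}(1,\dots,1)$.

Let $S$ have entries ${\rm sign}(j-i)$. For $1\le k\le d$, set $\theta_k=\frac{(2k-1)\pi}{2d}$, $z_k=e^{2{\rm i}\theta_k}$ and $v_k=(z_k^j)_{1\le j\le d}$. The vectors $v_k$ are orthogonal. Since $z_k^d=-1$,
$$(Sv_k)_j=z_k^j\sum_{\ell=1}^{d-1}z_k^\ell=\frac{1+z_k}{1-z_k}\,z_k^j={\rm i}\cot(\theta_k)\,z_k^j .$$
Therefore $S=\frac{\rm i}d\sum_{k}\cot(\theta_k)v_kv_k^*$ and
$$c_d:=\frac1d\|S\|_1=\frac1d\sum_{k=1}^d|\cot\theta_k|.$$
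When $|x|=1$, we have $|D_xv_k|=1$ for each $k$, so that $\|D_xSD_x\|_1\le c_d$. The identities $S=\frac12(T_d-T_d^*)$ and $D_xT_dD_x=xx^*+D_xSD_x$ now give
$$c_d\le\frac1d\|T_d\|_1\qquad\mbox{and}\qquad\gamma_d\le1+c_d.$$

With $m=\lfloor d/2\rfloor$, we have $c_d=\frac2d\sum_{k=1}^m\cot\theta_k$. The function $\frac1\theta-\cot\theta$ increases from $0$ to $\frac2\pi$ on $(0,\frac\pi2]$. Moreover,
$$\frac12\log d\le\frac12\log(2m+1)\le\sum_{k=1}^m\frac1{2k-1}\le1+\frac12\log d.$$
It follows that $\frac2\pi\log d-\frac2\pi\le c_d\le\frac2\pi\log d+\frac4\pi$, which concludes the proof.\hfill$\Box$

\begin{Lemma}\label{lemM}
\begin{description}
\item[(1)] The supremum of $\|M(b,x)\|_1$ over $b\in(0,+\infty)^d$ and $|x|=1$ is $\gamma_d$.
\item[(2)] If $|x|=1$ and $\max_ib_i\le e^L\min_ib_i$ with $L>0$, then $\|M(b,x)\|_1\le2+\frac2\pi\log(1+L)$.
\item[(3)] If $x=d^{-1/2}(1,\dots,1)$ and $b_{i+1}=2b_i$ for $1\le i<d$, then $\|M(b,x)\|_1\ge\frac2\pi\log d-5$.
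\end{description}
\end{Lemma}
\noindent{\bf Proof.} {\bf (1)} Let $\tau_1,\dots,\tau_d$ be independent exponential random variables with rates $b_1,\dots,b_d$, and let $T$ be the random matrix with entries $1+{\rm sign}(\tau_i-\tau_j)$. For $i\ne j$, $\P(\tau_j<\tau_i)=\frac{b_j}{b_i+b_j}$. Hence $M(b,x)=\E[D_xTD_x]$. Almost surely, $T$ is obtained from $T_d$ by applying the same permutation to the rows and to the columns, so that $\|D_xTD_x\|_1\le\gamma_d$. By convexity of the norm, $\|M(b,x)\|_1\le\gamma_d$. Conversely, when $b_i=\rho^i$ and $\rho\to\infty$, $M(b,x)$ converges to $D_xT_dD_x$.

{\bf (2)} The matrix $M(b,x)$ does not change when $b$ is multiplied by a positive number. We may thus suppose that the numbers $s_i=\log b_i$ belong to $[-L/2,L/2]$. By a classical Fourier integral,
$$\frac{2b_j}{b_i+b_j}=1+\tanh\frac{s_j-s_i}2=1+\int_0^\infty\frac{2\sin(t(s_j-s_i))}{\sinh(\pi t)}\,dt.$$
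With $u_t=(x_i\sin(ts_i))_i$ and $v_t=(x_i\cos(ts_i))_i$, this reads
$$M(b,x)=xx^*+\int_0^\infty\frac{2(v_tu_t^*-u_tv_t^*)}{\sinh(\pi t)}\,dt.$$
Since $|u_t|^2+|v_t|^2=1$ and $|u_t|\le tL/2$, we have $\|v_tu_t^*-u_tv_t^*\|_1\le2|u_t||v_t|\le\min(1,tL)$. Splitting the integral at $1/L$ and using $\sinh(\pi t)\ge\pi t$ on the first part, we obtain
$$\|M(b,x)\|_1\le1+\frac2\pi+\frac2\pi\log\coth\frac\pi{2L}.$$
The inequality $\coth y\le1+\frac1y$, valid for $y>0$, gives the result.

{\bf (3)} The matrix $M(b,x)-\frac1dT_d$ vanishes on the diagonal. For $i\ne j$, its entry $(i,j)$ has absolute value $\frac2{d(1+2^{|i-j|})}\le\frac1d2^{1-|i-j|}$. Its trace norm is at most the sum of the absolute values of its entries, hence at most $4$. It remains to apply Lemma \ref{lemgamma}.\hfill$\Box$

\section{Main results}\label{secres}
Our main theorem identifies $\gamma_d$ as the best constant in four inequalities.

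\begin{Theorem}\label{main}
For $d\in\N^*$ and $c\ge0$, the following assertions are equivalent.
\begin{description}
\item $(i)$ $c\ge\gamma_d$.
\item $(ii)$ For all $A,B\in{\cal S}_+(d)$ and $\delta\ge0$, $A\B\subset B\B+\delta\B$ implies $A\le B+c\delta I_d$.
\item $(iii)$ For all $A,B\in{\cal S}_+(d)$, $\|A-B\|\le c\,{\cal H}(A,B)$.
\item $(iv)$ For all $q\in\N^*$ and $\lambda\ge0$, each ${\cal C}^2$ map $a:\R^q\to{\cal S}_+(d)$ whose second derivatives in all unit directions $e\in\R^q$ obey $\partial_e^2a\le2\lambda^2I_d$ satisfies
$$\forall y,z\in\R^q,\quad\|a(y)^{1/2}-a(z)^{1/2}\|\le c\lambda|y-z|.$$
\item $(v)$ For all $X,Y\in\R^{d\times d}$, $\big\||X|-|Y|\big\|\le c\|X-Y\|$.
\end{description}
In particular, the best constant in each of $(ii)$, $(iii)$, $(iv)$ and $(v)$ lies between $\frac2\pi\log d-1$ and $\frac2\pi\log d+3$.
\end{Theorem}

\begin{Remark}
\begin{itemize}
\item We have $\gamma_1=1$ and $\gamma_2=\sqrt2$. Indeed, a $2\times2$ matrix satisfies $\|X\|_1^2=\tr(X^*X)+2|\det X|$, which gives $\|D_xT_2D_x\|_1^2=1+4x_1^2x_2^2$ when $|x|=1$. We do not have a closed formula for general $d$.
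\item The logarithmic order of growth in $(v)$ was known, as recalled in the introduction. What is new is that the weaker hypotheses in $(ii)$, $(iii)$ and $(iv)$ lead to exactly the same constant.
\item Goffin and Hoffman also consider ellipsoids with arbitrary centres $y,z\in\R^d$. By the change $\zeta\mapsto-\zeta$ in the support functions, the Hausdorff distance between $y+A\B$ and $z+B\B$ is
$$h=\max_{|\zeta|=1}\Big(|\zeta^*(y-z)|+\big||A\zeta|-|B\zeta|\big|\Big).$$
Thus $h\le|y-z|+\|A-B\|\le(1+\gamma_d)h$, and the best constant in the second inequality is again $\frac2\pi\log d+O(1)$.
\end{itemize}
\end{Remark}

The matrices which show that $\gamma_d$ is optimal have eigenvalues on many different scales. A bound on their norms therefore leads to an estimate which does not involve $d$. It is the counterpart for the Hausdorff distance of the estimate of Aleksandrov and Peller~\cite{AP} for the modulus.

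\begin{Theorem}\label{free}
Let $\delta,\Lambda>0$.
\begin{itemize}
\item If $d\in\N^*$ and $A,B\in{\cal S}_+(d)$ satisfy ${\cal H}(A,B)\le\delta$ and $\max(\|A\|,\|B\|)\le\Lambda$, then
\begin{equation}\label{loglog}
\|A-B\|\le\delta\left(3+\frac2\pi\log\left(1+\log\left(1+\frac\Lambda\delta\right)\right)\right).
\end{equation}
\item If $\Lambda\ge8\delta$, there exist $d$, $A$ and $B$ satisfying these assumptions and such that
$$\|A-B\|\ge\delta\left(\frac2\pi\log\log\frac\Lambda\delta-7\right).$$
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{hilb}
The inequality \eqref{loglog} holds for all non-negative self-adjoint operators $A$ and $B$ on a real Hilbert space which have norm at most $\Lambda$ and satisfy $\big||A\zeta|-|B\zeta|\big|\le\delta|\zeta|$ for each $\zeta$.
\end{Corollary}

The support function $\zeta\mapsto|B\zeta|$ is unchanged when $B$ is replaced by $OB$ with $O\in{\cal O}(d)$. This freedom is enough to remove the dependence on both $d$ and $\Lambda$.

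\begin{Theorem}\label{rot}
For all $d\in\N^*$ and $A,B\in{\cal S}_+(d)$,
$${\cal H}(A,B)\le\min_{O\in{\cal O}(d)}\|A-OB\|\le(1+\sqrt2)\,{\cal H}(A,B).$$
\end{Theorem}
We do not claim that the constant $1+\sqrt2$ is optimal.

\section{Proofs of the main results}\label{secpf}
Theorems \ref{main} and \ref{free} follow from the next two propositions, which bound the error from above and from below by the same quantity $\|M(b,x)\|_1$.

\begin{Proposition}\label{upper}
Let $b\in(0,+\infty)^d$, $B=D_b$, $A\in{\cal S}_+(d)$ and $\delta\ge0$. If $A\B\subset B\B+\delta\B$, then
$$\forall x\in\R^d,\quad x^*(A-B)x\le\delta\|M(b,x)\|_1.$$
\end{Proposition}
\noindent{\bf Proof of Proposition \ref{upper}.} Write $M=M(b,x)$. We have $M+M^*=2xx^*$. As $A$ and $B$ are symmetric, this gives
$$\tr(AM)=x^*Ax\qquad\mbox{and}\qquad\tr(BM)=x^*Bx.$$
The entries of $BM$ are $\frac{2b_ib_jx_ix_j}{b_i+b_j}$, so that
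$$BM=2\int_0^\infty(Be^{-tB}x)(Be^{-tB}x)^*\,dt\in{\cal S}_+(d).$$
In particular, $\|BM\|_1=\tr(BM)$. By \eqref{incl}, assertion $(a)$ in Proposition \ref{two} holds with $(X,Y,Z)=(B,\delta I_d,A)$. Assertion $(b)$ then yields
$$x^*Ax=\tr(AM)\le\|AM\|_1\le\|BM\|_1+\delta\|M\|_1=x^*Bx+\delta\|M\|_1.$$
\hfill$\Box$

\begin{Proposition}\label{lower}
Let $b\in(0,+\infty)^d$ be such that $\beta:=\min_ib_i>d$. Let $B=D_b$ and $|x|=1$. There exists $R\in{\cal O}(d)$ such that
$$\big\||B+R|-B\big\|\ge\|M(b,x)\|_1-\frac{d^2}{2(\beta-d)}.$$
\end{Proposition}
\noindent{\bf Proof of Proposition \ref{lower}.} By \eqref{dual}, we can choose $R\in{\cal O}(d)$ with $\tr(RM(b,x))=\|M(b,x)\|_1$. The symmetric matrix $H$ with entries
$$H_{ij}=\frac{b_iR_{ij}+b_jR_{ji}}{b_i+b_j}$$
satisfies $BH+HB=BR+R^*B$ and
\begin{equation}\label{xHx}
x^*Hx=\sum_{i,j=1}^dM(b,x)_{ij}R_{ji}=\|M(b,x)\|_1.
\end{equation}
Its entries lie in $[-1,1]$, so that $\|H\|\le d$.

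Set $A=|B+R|$ and $Q=B+H$. Since $|A\zeta|=|(B+R)\zeta|\ge(\beta-1)|\zeta|$, both $A$ and $Q$ are at least $(\beta-d)I_d$. Moreover, $A^2-Q^2=I_d-H^2$ has norm at most $d^2$. If $\zeta$ is a unit eigenvector of $A-Q$ with eigenvalue $\mu$, then
$$\zeta^*(A^2-Q^2)\zeta=\zeta^*A(A-Q)\zeta+\zeta^*(A-Q)Q\zeta=\mu\,\zeta^*(A+Q)\zeta.$$
Hence $\|A-B-H\|\le\frac{d^2}{2(\beta-d)}$. With \eqref{xHx}, this gives the announced lower bound for $x^*(A-B)x$, and therefore for $\|A-B\|$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We prove the cycle $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(v)\Rightarrow(i)$. The last sentence of the theorem then follows from Lemma \ref{lemgamma}.

{\bf Proof of $(i)\Rightarrow(ii)$.} Suppose that $A\B\subset B\B+\delta\B$. After an orthogonal change of basis, $B$ is diagonal. For $\varepsilon>0$, the inclusion remains true with $B+\varepsilon I_d$ in place of $B$, by \eqref{incl}. Proposition \ref{upper} and Lemma \ref{lemM} {\bf (1)} give $A\le B+(\varepsilon+\gamma_d\delta)I_d$, and we let $\varepsilon\to0$.

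{\bf Proof of $(ii)\Rightarrow(iii)$.} Let $\delta={\cal H}(A,B)$. Applying $(ii)$ to $(A,B)$ and to $(B,A)$, we get $-c\delta I_d\le A-B\le c\delta I_d$.

{\bf Proof of $(iii)\Rightarrow(iv)$.} We use the classical argument of Glaeser for non-negative scalar functions. Fix $y\in\R^q$ and unit vectors $e\in\R^q$ and $\zeta\in\R^d$. By Taylor's formula, $f(t)=\zeta^*a(y+te)\zeta$ satisfies
$$\forall s,t\in\R,\quad0\le f(t+s)\le f(t)+f'(t)s+\lambda^2s^2.$$
Hence $f'(t)^2\le4\lambda^2f(t)$. The function $\sqrt{f+\varepsilon}$ is thus $\lambda$-Lipschitz for each $\varepsilon>0$, and so is $t\mapsto\sqrt{f(t)}=|a(y+te)^{1/2}\zeta|$. Taking the maximum over $\zeta$ in \eqref{haus}, we deduce that
$$\forall y,z\in\R^q,\quad{\cal H}\big(a(y)^{1/2},a(z)^{1/2}\big)\le\lambda|y-z|,$$
and we apply $(iii)$.

{\bf Proof of $(iv)\Rightarrow(v)$.} For $t\in\R$, let $a(t)=(X+t(Y-X))^*(X+t(Y-X))$. Then $a''\le2\|Y-X\|^2I_d$, $a(0)^{1/2}=|X|$ and $a(1)^{1/2}=|Y|$. We apply $(iv)$ with $q=1$ and $\lambda=\|Y-X\|$.

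{\bf Proof of $(v)\Rightarrow(i)$.} Let $b\in(0,+\infty)^d$ and $|x|=1$. For $t$ large, we apply Proposition \ref{lower} to $tb$, and then $(v)$ to $X=D_{tb}+R$ and $Y=D_{tb}$. Since $\|X-Y\|=1$ and $M(tb,x)=M(b,x)$, we obtain
$$c\ge\|M(b,x)\|_1-\frac{d^2}{2(t\min_ib_i-d)}.$$
Letting $t\to\infty$ and using Lemma \ref{lemM} {\bf (1)}, we conclude that $c\ge\gamma_d$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{free}.} For the first assertion, we choose an orthonormal basis in which $B+\delta I_d=D_b$ is diagonal. Its entries belong to $[\delta,\Lambda+\delta]$, so that Lemma \ref{lemM} {\bf (2)} applies with $L=\log(1+\Lambda/\delta)$. By \eqref{incl}, $A\B\subset D_b\B+\delta\B$. Proposition \ref{upper} then gives
$$A\le B+\delta I_d+\delta\Big(2+\frac2\pi\log(1+L)\Big)I_d.$$
Exchanging $A$ and $B$, we obtain \eqref{loglog}.

For the second assertion, we may suppose by homogeneity that $\delta=1$ and $\Lambda\ge8$. We set
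$$d=\left\lfloor\frac{\log\Lambda}{\log8}\right\rfloor\ge\frac{\log\Lambda}{2\log8},\qquad b_i=2^id^2,\qquad x=d^{-1/2}(1,\dots,1).$$
Let $B=D_b$ and $A=|B+R|$, where $R$ is given by Proposition \ref{lower}. We have ${\cal H}(A,B)\le\|R\|=1$, and both matrices have norm at most $2^dd^2+1\le8^d\le\Lambda$. Here $\beta-d=2d^2-d\ge d^2$. Therefore, by Lemma \ref{lemM} {\bf (3)},
$$\|A-B\|\ge\frac2\pi\log d-\frac{11}2\ge\frac2\pi\log\log\Lambda-\frac2\pi\log(2\log8)-\frac{11}2.$$
We conclude since $\frac2\pi\log(2\log8)<1$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{hilb}.} For a finite-dimensional subspace $F$ with orthogonal projection $P_F$, set $A_F=(P_FA^2P_F)^{1/2}$ and $B_F=(P_FB^2P_F)^{1/2}$. These operators preserve $F$, vanish on $F^\perp$ and have norm at most $\Lambda$. For $\zeta\in F$, $|A_F\zeta|=|A\zeta|$ and $|B_F\zeta|=|B\zeta|$. By Theorem \ref{free}, $\|A_F-B_F\|$ is bounded by the right-hand side of \eqref{loglog}.

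Along the net of finite-dimensional subspaces ordered by inclusion, $P_FA^2P_F$ converges strongly to $A^2$. Approximating the square root uniformly by polynomials on $[0,\Lambda^2]$, we see that $A_F$ converges strongly to $A$. In the same way, $B_F$ converges strongly to $B$, and the bound passes to the limit.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{rot}.} The first inequality follows from \eqref{haus} and $|OB\zeta|=|B\zeta|$. For the second, let $\delta={\cal H}(A,B)$ and
$$A_1=\Big(A^2+\frac{\delta^2}4I_d\Big)^{1/2},\qquad A_2=\Big(B^2+\frac{\delta^2}4I_d\Big)^{1/2},\qquad Z=(2A^2+2B^2)^{1/2}.$$
Let $\zeta$ be any unit vector. Since $s\mapsto\sqrt{s^2+\delta^2/4}$ is $1$-Lipschitz, $\big||A_1\zeta|-|A_2\zeta|\big|\le\delta$. Hence
\begin{equation}\label{para}
|Z\zeta|^2=2|A_1\zeta|^2+2|A_2\zeta|^2-\delta^2\le\big(|A_1\zeta|+|A_2\zeta|\big)^2.
\end{equation}
By Proposition \ref{two}, $Z=K_1A_1+K_2A_2$ with $\|K_1\|\le1$ and $\|K_2\|\le1$. Define
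$$p=|K_1A_1\zeta-K_2A_2\zeta|\quad\mbox{and}\quad r_i=\big(|A_i\zeta|^2-|K_iA_i\zeta|^2\big)^{1/2},\ i\in\{1,2\}.$$
The parallelogram identity and the equality in \eqref{para} give $p^2+2r_1^2+2r_2^2=\delta^2$.

Write the polar decompositions $K_i=O_i|K_i|$ with $O_i\in{\cal O}(d)$. As $0\le|K_i|\le I_d$, we have $(I_d-|K_i|)^2\le I_d-|K_i|^2$, so that $|(O_i-K_i)A_i\zeta|\le r_i$. By the triangle and Cauchy--Schwarz inequalities,
$$|O_1A_1\zeta-O_2A_2\zeta|\le p+r_1+r_2\le\sqrt2\,\big(p^2+2r_1^2+2r_2^2\big)^{1/2}=\sqrt2\,\delta.$$
The matrices $O_1$ and $O_2$ do not depend on $\zeta$. Since $\|A_1-A\|\le\delta/2$ and $\|A_2-B\|\le\delta/2$, we conclude that
$$\|A-O_1^*O_2B\|=\|O_1A-O_2B\|\le(1+\sqrt2)\delta.$$
\hfill$\Box$

\end{document}
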